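\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Summands which cannot be erased]{Summands which cannot be erased from diagrams of composite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the usual diagram of a connected sum $K\# J$ one can erase $J$ by crossing changes, and what is left is a diagram of $K$.
We show that this fails for general diagrams. For every nontrivial knot $J$ there are infinitely many hyperbolic knots $K$ such that some diagram of $K\# J$ cannot be turned into a diagram of $K$ by crossing changes, even if smoothings are allowed too. Thus a composite knot need not majorize its summands in Taniyama's order or in the smoothing order.
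\end{abstract}
\maketitle

\section{introduction}
A knot projection is shared by many knots, and the unknot is always among them. Taniyama \cite{T1} used this to compare knots. A knot $K_1$ {\it majorizes} $K_2$ if every diagram of $K_1$ can be turned into a diagram of $K_2$ by crossing changes. If smoothings of crossings are also allowed, one gets the {\it smoothing order} of Endo, Itoh and Taniyama \cite{EIT}. In both cases it follows that $c(K_1)\ge c(K_2)$, where $c$ is the crossing number.

The simplest way to complicate a knot is to add a summand to it. So a basic question about these orders is whether $K\# J$ always majorizes $K$. We answer it in the negative for both orders and for every nontrivial $J$.

\begin{theorem}\label{main}
Let $J$ be a nontrivial knot. There are infinitely many hyperbolic knots $K$ with the following property: some diagram of $K\# J$ cannot be turned into a diagram of $K$, or of its mirror image, by crossing changes and smoothings.
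In particular, $K\# J$ has a projection which is not a projection of $K$.
\end{theorem}

A positive answer would have given the inequality $c(K\# J)\ge c(K)$, a well-known weak form of the additivity problem for the crossing number \cite[Problem 1.65]{Ki}. Lackenby \cite{La} proved that $c(K\# J)\ge (c(K)+c(J))/152$. Additivity itself is claimed in the preprint \cite{Ka}; nothing below depends on that claim. Theorem \ref{main} does not decide the inequality (see Section \ref{limits}).

The earlier results on the question concern small summands, and they are positive. Taniyama \cite{T1} described the projections of the knots with at most five crossings. His description shows, for instance, that $K\# J$ majorizes $K$ if $K$ is the trefoil or the figure-eight knot. An account of these results and of their algorithmic consequences is given by Alba and Salazar \cite{AS}. For the smoothing order see also Medina, Mohar and Salazar \cite{MMS}.

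The proof has two parts. In Section \ref{locking} we attach a graph to a diagram of $J$, in such a way that $J$ remains a summand, while all its crossings become determined by linking numbers. Linking numbers of cycles were used to constrain the crossings of a graph projection by Taniyama \cite{T2}. In Sections \ref{knots} and \ref{recovering} we turn the graph into a knot by putting many twists at its vertices, and we recover the graph from the short geodesics in the complement of this knot. Here we use crossing circles, as in the augmented links of Adams \cite{Ad}, and Thurston's theorems on hyperbolic manifolds.

\section{Erasing a visible summand}
Suppose that a circle in the plane meets a diagram of $K\# J$ in two points, with $J$ inside and $K$ outside. Go along the arc inside the circle and change its crossings so that each of them is first met as an overpass. The arc is now descending, hence unknotted, and we have a diagram of $K$.

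In a general diagram the summand $J$ still lies in a ball, but this ball may pass between the two branches of a crossing. The knot $J$ may even be carried by the shape of the ball rather than by the arc inside it. In our diagrams this arc has no crossings at all.

\section{Diagrams of spatial graphs}
We work in the piecewise linear category, in $S^3=\mathbb R^3\cup\{\infty\}$, and we project $\mathbb R^3=\mathbb R^2\times\mathbb R$ to $\mathbb R^2$. A {\it spatial graph} is a finite graph embedded in $\mathbb R^3$. Its vertices are not rigid. A {\it cycle} is a simple closed curve in a graph.

\subsection{Summand balls}
\begin{definition}
Let $E$ be a cycle in a spatial graph $\Gamma$. A ball $B\subset S^3$ is a {\it summand ball} for $(\Gamma,E)$ if $B\cap\Gamma$ is a properly embedded arc $e_0$, lying in the interior of an edge of $E$, and the rest of $E$ is an unknotted arc in the complementary ball.
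\end{definition}

In this situation $(B,e_0)$ has the knot type of $E$. We denote by $\Gamma^\circ$ the spatial graph obtained by replacing $e_0$ with an unknotted arc in $B$. The cycle $E$ is unknotted in $\Gamma^\circ$. Two disjoint cycles have the same linking number in $\Gamma$ and in $\Gamma^\circ$.

If $\Gamma=E$, any short arc $e_0$ is cut out by a summand ball, namely the complement of a thin neighborhood of the rest of $E$.

\subsection{Crossing disks}
A {\it crossing disk} of a knot $K$ is a disk whose boundary, the {\it crossing circle}, misses $K$, and which meets $K$ transversally in two points. Let $\Delta=(\Delta_1,\dots,\Delta_k)$ be disjoint crossing disks. Join the two points in each $\Delta_i$ by an arc in $\Delta_i$, and contract this arc to a vertex $v_i$. We get a 4-valent spatial graph $\Gamma(K,\Delta)$. Its isotopy type does not change when half twists are added to $K$ at the disks.

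\section{Locking the crossings of a diagram}\label{locking}

\subsection{Ladders}
For $j=0,\dots,r$ let $R_j$ be the boundary of the rectangle
$$[j,j+2]\times[0,2]\quad (j\text{ even}),\qquad [j,j+2]\times[-1,1]\quad (j\text{ odd}).$$
The $R_j$ with $j$ even form the {\it upper ladder} and the others form the {\it lower ladder}. Put $x_j=(j+1,0)$ for $j$ even and $x_j=(j+1,1)$ for $j$ odd. Then $R_j$ and $R_{j+1}$ cross exactly at $x_j$ and $x_{j+1}$.

Let $\varphi$ be an immersion of the strip $[0,r+2]\times[-1,2]$ in the plane which is injective on each $R_j\cup R_{j+1}$. Suppose that the two ladders are disjointly embedded in $\mathbb R^3$, with projection $\varphi$. Put $t_j=1$ if the upper ladder is the overpass at $x_j$, and $t_j=-1$ otherwise. Then
\begin{equation}\label{ladder}
\lk(R_j,R_{j+1})=\pm\tfrac12(t_j-t_{j+1}),
\end{equation}
where the sign depends only on $\varphi$ and on the orientations of the cycles.

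\subsection{Locked diagrams}
\begin{definition}
A crossing $x$ in a diagram of a spatial graph is {\it locked} if the following holds for $\varepsilon=1$ and for $\varepsilon=-1$. Whenever a set of crossing changes multiplies the linking numbers of all pairs of disjoint cycles by $\varepsilon$, the crossing $x$ is unchanged if $\varepsilon=1$, and changed if $\varepsilon=-1$.
\end{definition}

If a diagram contains two ladders as above with $t_{r-1}\ne t_r$, then the crossing $x_0$ is locked. Indeed, let $t'_j$ be the values after the crossing changes. By (\ref{ladder}), $t'_j-t'_{j+1}=\varepsilon(t_j-t_{j+1})$. For $j=r-1$ both sides are $\pm2$, so $t'_r=\varepsilon t_r$. Going back along the ladders, we get $t'_0=\varepsilon t_0$.

\begin{theorem}\label{locked}
Any diagram of a nontrivial knot $E$ extends to a diagram of a connected trivalent spatial graph $H\supset E$ such that:
\begin{enumerate}
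\item all self-crossings of $E$ are locked;
\item $(H,E)$ has a summand ball, whose arc $e_0$ has no crossings.
\end{enumerate}
\begin{proof}
Start with $H=E$, a short arc $e_0$ without crossings and a summand ball $B$. We lock the self-crossings of $E$ one at a time, keeping (2). A locked crossing stays locked when edges are added.

Let $x$ be a self-crossing of $E$ which has not been treated yet. Denote by $x^-$ and $x^+$ its lower and upper points, and by $h$ the height of $x^+$. Take a small disk $\Omega\subset\mathbb R^2$ around $x$, a disk $\Omega'$ containing the whole diagram in its interior, and a height $T$ above $H$. Put
$$Q_0=\Omega\times[h-\eta,h+\eta],\qquad Q_1=\bigl(\Omega\times[h+\eta,T]\bigr)\cup\bigl(\Omega'\times[T,T+1]\bigr).$$
We choose $\eta$, and then $\Omega$, so small that $Q_0$ misses $B$ and $Q_1$ misses $H$. These two balls meet in a disk. Denote their union by $Q$.

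Let $\sigma$ be the arc of $E$ from $x^-$ to $x^+$ which does not contain $e_0$. Let $N$ be a thin neighborhood of $\sigma$, disjoint from $B$ and from $Q_1$.

Choose a thin immersed strip $\varphi$, with $r$ large, as follows. We take $\varphi(x_0)=x$. A short horizontal segment through $x_0$ goes to the projection of an arc $a\subset E$ around $x^+$. A short vertical segment through $x_0$ goes to the projection of an arc $b\subset E$ around $x^-$. The strip then turns, close to $x$, and follows the projection of $\sigma$. Its last two rectangles are again close to $x$, inside $\Omega$.

Lift the lower ladder to $N$, following $\sigma$, so that it contains $b$. Its end lies in the interior of $Q_0$. Lift the upper ladder to $Q$ so that it contains $a$. To do this, let it rise above the height $T$ before its projection leaves $\Omega$. At the end the upper ladder can come down into $Q_0$, so we are free to arrange that $t_{r-1}\ne t_r$. By general position, the ladders are disjointly embedded, they meet $H$ only in $a$ and $b$, and the union has a regular projection.

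Add the ladders to $H$. The new graph is connected and trivalent, the crossing $x$ is locked, and $e_0$ still has no crossings.

The upper ladder may meet $B$, so we have to move this ball. There is a homeomorphism $\psi$ of $S^3$, supported in a small neighborhood of $Q_1$, with $\psi(Q)=Q_0$. It fixes the old graph and $N$ pointwise. Hence $\psi^{-1}(B)$ is a summand ball for the old graph, with the same arc $e_0$. It misses $N$ and $Q$, so it is a summand ball for the new graph.
\end{proof}
\end{theorem}

\section{From graphs to knots}\label{knots}
Fix an oriented nontrivial knot $J$, and let $H\supset E$ be given by Theorem \ref{locked} for a diagram of $J$. We enlarge $H$ twice, and then we replace the vertices by twists.

\subsection{A 4-valent graph}
\begin{lemma}\label{fourvalent}
The diagram of $H$ extends to a diagram of a 4-valent spatial graph $F$, with an edge $e\subset E$, such that:
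\begin{enumerate}
\item $(F,E)$ has a summand ball whose arc lies in $e$, and the exterior of $F^\circ$ is a handlebody;
\item $F$ with the interior of $e$ removed is connected and has no cut point;
\item $e$ has no crossings;
\item at each vertex on $E$, the two edges of $E$ are opposite in the diagram.
\end{enumerate}
\begin{proof}
Let $e$ be a slight enlargement of $e_0$. We add arcs to $H^\circ$. They can be kept outside $B$, because $B$ meets $H^\circ$ in an unknotted arc.

First add an arc joining the ends of $e$. Next add a system of tunnels which makes the exterior a handlebody. Slide their ends to distinct points outside $e$, so that the graph is trivalent. The exterior remains a handlebody when a boundary-parallel arc is drilled out of it, and such an arc can join any two given points of the graph. Add such arcs, keeping the graph trivalent, until the graph without $e$ has no separating edge, and hence no cut point. The number of vertices is even. Join them in pairs by further arcs of this kind.

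Now put $e_0$ back. We get a graph $F$ satisfying (1) and (2). We obtain (3) and (4) by an ambient isotopy which fixes $H$ and carries $B$ along. Each vertex has an edge which is not in $H$, and rotating these edges around the vertices gives (4). The arcs crossing $e$ are not in $H$. We push them along $e$, over or under one of its ends, which gives (3).
\end{proof}
\end{lemma}

\subsection{Chains of circles}
Thicken $F$ to a narrow surface whose projection to the plane is an immersion. Choose a finite set of points on $F$, called {\it stations}. It consists of the vertices of $F$, the upper and lower points of all crossings, and two more points between any two consecutive such points, except on $e$. Two consecutive stations are called {\it neighbors}, unless they are the ends of $e$.

For each station $u$ take a thin disk in the surface, which contains $u$ and extends along $F$ slightly more than halfway to each neighbor. Along $e$ it stops before the summand ball. Denote its boundary by $c_u$. We choose the disks so that those of two neighbors overlap in a lens, and the others are disjoint. Each lens has two corners, and $F$ passes once through it, crossing both of its sides.

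Let $G$ be the union of $F$ and all the circles $c_u$, with their intersection points as new vertices. It is a 4-valent spatial graph without loops, and it has the same summand ball as $F$. The union of $F$ and the disks collapses to $F$, and the complement of $G$ in this union consists of open disks. So the exterior of $G^\circ$ is obtained from that of $F^\circ$ by adding 1-handles. Thus it is a handlebody, which we denote by $Y$.

Each crossing of $F$ gives a {\it grid} in the diagram of $G$, where three edges cross three other edges in nine crossings. There are no other crossings. Each edge of $G$ enters at most one grid, and each vertex is an end of at most one edge with crossings.

\begin{lemma}\label{cuts}
If the vertices of $G$ are divided into two sets, each with at least two elements, then more than four edges join the two sets. In particular, $G$ has no multiple edges.
\begin{proof}
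Suppose that at most four edges join the sets. Say that $F$, or a circle $c_u$, is {\it split} if it contains vertices from both sets. These subgraphs are edge-disjoint, connected and have even degrees. So each split one contributes at least two edges.

Suppose that two circles are split. Then $F$ and the other circles are not split, and they lie in the same set because each circle meets $F$. The other set $S$ consists of common points of the two split circles. These are the corners of a lens. They are not adjacent, so eight edges leave $S$, a contradiction.

Otherwise there is a station $u$ such that no circle other than $c_u$ is split. By Lemma \ref{fourvalent}(2) the union of the other circles is connected, so it lies in one set. The other set $S$ consists of vertices of $F$ and points of $c_u\cap F$. No two vertices of $F$ are adjacent in $G$, and neither are two points of $c_u\cap F$. A vertex of either kind is adjacent to at most one vertex of the other kind. Hence at least $3|S|\ge6$ edges leave $S$, again a contradiction.
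\end{proof}
\end{lemma}

\subsection{The knots $K_n$}
Going straight ahead at each vertex, we decompose the diagram of $G$ into closed {\it strands}. The cycle $E$ and the circles $c_u$ are among them. Orient all the strands, keeping the orientation of $E$. At each vertex the two incoming edges are next to each other. So we can replace the vertex by a twist region, that is, a braid on two strings oriented in the same direction. With an odd number of half twists the strings follow the strands, and with an even number they switch from one to the other.

The union of the strands other than $E$ is connected. Hence we can choose a set of vertices of $G$ which joins all the strands in the pattern of a tree, and which contains only one vertex $w$ of $E$. We take $w$ to be a point where $E$ meets a circle.

Number the vertices of $G$ as $v_1,\dots,v_k$. Put $\delta_i=0$ if $v_i$ was chosen, and $\delta_i=1$ otherwise. For $n\ge0$ replace $v_i$ by a twist region with
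$$N_i=2n^i+\delta_i$$
half twists. From the diagram of $G$ we get a knot diagram $D_n$. From $G^\circ$ we get a knot $K_n$. Since the summand ball contains no vertices, $D_n$ is a diagram of $K_n\# J$.

Let $\Delta_i$ be the crossing disk of $K_n$ across the $i$-th twist region, and let $C_i=\partial\Delta_i$. Then $\lk(C_i,K_n)=\pm2$ and $\Gamma(K_n,\Delta)=G^\circ$. Twisting along the disks identifies the exteriors of the links $K_n\cup C_1\cup\dots\cup C_k$ with one manifold $X$. The exterior of $K_n$ is obtained from $X$ by Dehn fillings with slopes $\pm1/n^i$.

\begin{lemma}\label{hyperbolic}
The manifold $X$ is hyperbolic.
\begin{proof}
Each $C_i$ links the knot, so $X$ is irreducible and has incompressible boundary. Hence the pairs of pants $P_i=\Delta_i\cap X$ are incompressible. An atoroidal Seifert manifold has at most three boundary components, and $X$ has more. By Thurston's hyperbolization theorem \cite{Th2} it is enough to show that every incompressible torus $\Theta\subset X$ is parallel to the boundary.

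Cutting $X$ along the $P_i$ gives the handlebody $Y$. Its boundary consists of two copies of each $P_i$, joined by annuli from $\partial X$. There is one annulus for each edge of $G$ and one for each $C_i$.

Make the number of circles in $\Theta\cap\bigcup P_i$ minimal. It is not zero, since a handlebody has no incompressible tori. Each circle is essential in $\Theta$ and parallel to a boundary component of some $P_i$. So $\Theta\cap Y$ consists of annuli. Let $A$ be one of them.

The group $H_1(Y)$ is generated by the meridians of the edges of $G$. The relations are the coboundaries of integer functions on the vertices. By Lemma \ref{cuts}, applied to the set where such a function is maximal, a nonzero relation with at most four terms involves exactly the four edges at one vertex. Each component of $\partial A$ represents either the meridian of an edge, or the sum of the meridians of the two edges on one side of some $\Delta_i$. The two components are homologous, and $G$ has no multiple edges. Therefore they are meridians of the same edge or longitudes of the same $C_i$. In both cases they bound an annulus $A'\subset\partial Y$.

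Every edge of $G$ lies on a coherently oriented cycle. So the core of $A$ has linking number $\pm1$ with some cycle, and it is primitive in $H_1(Y)$. The torus $A\cup A'$ is therefore not contained in a ball, and it bounds a solid torus in the handlebody $Y$. The core of $A$ goes once along this solid torus. Thus $A$ is parallel to $A'$.

If some $A'$ were contained in a copy of $P_i$, we could decrease the number of circles. So each annulus of $\Theta\cap Y$ is parallel to an annulus from $\partial X$, extended by collars in the pairs of pants. It follows that $\Theta$ is parallel to a component of $\partial X$.
\end{proof}
\end{lemma}

We use Thurston's Dehn filling theorem \cite{Th1} in the following form. Suppose that some cusps of a hyperbolic manifold of finite volume are filled, each along a sequence of pairwise distinct slopes. Then almost all the resulting manifolds are hyperbolic. The cores of the fillings are isotopic to closed geodesics whose lengths tend to zero, and the lengths of all other primitive closed geodesics are bounded away from zero.

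In particular, $K_n$ is hyperbolic for large $n$, and $C_1,\dots,C_k$ are geodesics in its complement whose lengths tend to zero. So there are infinitely many different knots among the $K_n$.

\section{Recovering the graph from the knot}\label{recovering}
We show first that the circles $C_i$ determine the features of $G^\circ$ which we need. Then we show that these circles are visible in any diagram of $K_n$ obtained from $D_n$, when $n$ is large.

\subsection{Other crossing disks}
\begin{lemma}\label{disks}
Let $\Delta'_1,\dots,\Delta'_k$ be disjoint crossing disks of $K_n$ with $\partial\Delta'_i=C_i$. Then $\Gamma(K_n,\Delta')$ is isomorphic to $G$ as an abstract graph with numbered vertices. In it the cycle $E$ is unknotted, and disjoint cycles have the same linking numbers as in $G$.
\begin{proof}
Let $P$ and $P'$ be the unions of the pairs of pants $\Delta_i\cap X$ and $\Delta'_i\cap X$. They are incompressible, and their boundary curves on each torus are parallel. Isotope $P'$ so that the boundaries are disjoint and the number of circles in $P\cap P'$ is minimal. Each circle is then parallel to the boundary in both surfaces.

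If there is such a circle, choose one which cuts off from $P$ an annulus $A$ with interior disjoint from $P'$. It also cuts off an annulus $A'$ from $P'$. By Lemma \ref{hyperbolic} the incompressible annulus $A\cup A'$ is parallel to the boundary. The solid torus between them contains no incompressible pair of pants, so $P'$ misses its interior. Pushing $A'$ across it decreases the number of circles. Hence $P\cap P'$ is empty.

We may thus assume that the $\Delta_i\cup\Delta'_i$ are pairwise disjoint spheres. Each meets $K_n$ in four points. Suppose that the $i$-th sphere has some of the other spheres on both of its sides. Add $v_i$ to the side with fewer vertices. We get a division of the vertices which contradicts Lemma \ref{cuts}.

So the spheres bound disjoint balls $B_1,\dots,B_k$. The knot crosses $\Delta_i$ twice in the same direction, hence $K_n\cap B_i$ consists of two arcs, each joining $\Delta_i$ to $\Delta'_i$. Enlarge the balls slightly. The graphs $G^\circ=\Gamma(K_n,\Delta)$ and $\Gamma(K_n,\Delta')$ coincide outside the enlarged balls. In the $i$-th ball each of them consists of $v_i$ and four half-edges. This gives the isomorphism. Each ball meets at most one of two disjoint cycles, so the linking numbers are the same.

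At every vertex of $E$ other than $w$, the cycle $E$ follows $K_n$. So its two embeddings differ only in the ball at $w$. In each graph, the part of $E$ in this ball has the knot type of one of the two arcs of $K_n$. In $G^\circ$ one of these arcs belongs to $E$ and the other belongs to a circle $c_u$. Both cycles are unknotted, so both arcs are unknotted in the ball. Thus $E$ is unknotted in $\Gamma(K_n,\Delta')$ too.
\end{proof}
\end{lemma}

\subsection{Short geodesics}
In the next lemma the manifold which is filled is not assumed to be hyperbolic.

\begin{lemma}\label{short}
Let $Z$ be a compact connected orientable 3-manifold whose boundary consists of tori $T_0,\dots,T_l$, with $l\le k$. Let $M_n$ be a sequence of hyperbolic manifolds obtained by filling $T_1,\dots,T_l$. Suppose that $M_n$ contains $k\ge1$ different primitive closed geodesics whose lengths tend to zero.

Then $l=k$ and $Z$ is irreducible. Moreover, for infinitely many $n$ there are disjoint solid tori $U_1,\dots,U_k\subset M_n$ such that $U_i$ contains the $i$-th filling solid torus, $\partial U_i$ is incompressible in $Z$, and the link formed by the cores of the $U_i$ is isotopic to the union of the $k$ geodesics.
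\begin{proof}
We use induction on $l$. The case $l=0$ cannot occur, since the $M_n$ would all be the same. So we may assume that no subsequence of the $M_n$ is obtained from a fixed manifold by fewer than $l$ fillings.

A reducing sphere in $Z$ would bound a ball in each $M_n$, on the side away from $T_0$, and this ball would contain a filling solid torus. Replacing that side of $Z$ by a ball would decrease $l$. Hence $Z$ is irreducible, and its boundary is incompressible.

Decompose $Z$ along incompressible tori into Seifert and hyperbolic pieces. Let $Z'$ be a smallest connected union of pieces which contains $T_0$ and whose complement in $M_n$ consists of solid tori for infinitely many $n$. Keep only these $n$. Each of these solid tori contains a filling solid torus, so there are at most $l$ of them. If the slope of one of them on $\partial Z'$ were constant along a subsequence, we could add it to $Z'$ and get fewer than $l$ fillings. So we may assume that on each torus the slopes are pairwise distinct.

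For a piece $W$ of $Z'$, let $W_n$ be its union with the adjacent solid tori. If $W$ is hyperbolic, so is $W_n$ for large $n$. If $W$ is Seifert fibered, then for large $n$ no slope is a fiber, and $W_n$ is a Seifert manifold with nonempty boundary. It is a solid torus for only finitely many $n$, because $Z'$ is smallest and $M_n$ is not a solid torus. Thus for large $n$ all the $W_n$ have incompressible boundary.

The tori between the pieces of $Z'$ are therefore incompressible in $M_n$, and so they are parallel to $\partial M_n$. Hence, along a subsequence, $M_n$ is the union of a collar and $W_n$ for one hyperbolic piece $W$. By the Dehn filling theorem, the $k$ short geodesics are cores of solid tori adjacent to $W$. There are at most $l\le k$ of these. So $l=k$, and each of them contains exactly one filling solid torus.
\end{proof}
\end{lemma}

\subsection{Diagrams obtained from $D_n$}
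The following result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{precise}
For all sufficiently large $n$, no diagram obtained from $D_n$ by crossing changes and smoothings represents $K_n$ or its mirror image.
\begin{proof}
Suppose that for infinitely many $n$ such a diagram represents a knot $K'_n$, and that a homeomorphism $h_n$ of $S^3$ takes $K'_n$ to $K_n$. We pass to subsequences freely.

Consider the $i$-th twist region. If one of its crossings is smoothed so as to cut the braid, the region becomes a cup and a cap; there is no closed component because $K'_n$ is a knot. Otherwise it becomes a braid with $m_i$ half twists, counted with signs, where $|m_i|\le N_i$. In this case denote by $\Delta'_i$ the crossing disk across it and by $C'_i$ its boundary.

We may assume that the set of cut regions, the parities of the $m_i$ and the diagram outside the twist regions do not depend on $n$. Then the exterior $Z$ of $K'_n\cup\bigcup C'_i$ does not depend on $n$, and the exterior of $K'_n$ is obtained from it by at most $k$ fillings. By Lemma \ref{short} no region is cut and $Z$ is irreducible. Moreover, each $C'_i$ lies in a solid torus $U_i$ with boundary incompressible in $Z$, and we may assume that $h_n(U_i)$ is a tubular neighborhood of $C_{\pi(i)}$, for a fixed permutation $\pi$.

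Step 1: $C'_i$ is a core of $U_i$.

The pair of pants $\Delta'_i\cap Z$ is incompressible. Isotope it so that it meets the tori $\partial U_j$ in circles which are essential in both surfaces. Every curve in $U_j$ has even linking number with $K'_n$. So none of these circles surrounds just one point of $K'_n\cap\Delta'_i$, and all of them are parallel to $C'_i$ in $\Delta'_i\setminus K'_n$.

The innermost circle bounds a disk in $S^3$ outside the solid tori. Hence it is a longitude of some $U_j$, and its linking number with $K'_n$ is $\pm2$. The outermost circle has the same linking number. It lies on $\partial U_i$, so it goes once along $U_i$. It is joined to $C'_i$ by an annulus in $U_i$. Thus $C'_i$ is a core, and we may assume that $h_n(C'_i)=C_{\pi(i)}$.

Step 2: $\pi$ is the identity.

Now $h_n$ induces a homeomorphism $Z\to X$. By Lemma \ref{hyperbolic} and Mostow rigidity there are finitely many of these up to homotopy, so we may assume that the maps on the homology of the boundary tori do not depend on $n$. They take longitudes of the crossing circles to longitudes, and filling slopes to filling slopes. Hence $|m_i|-N_{\pi(i)}$ is bounded as $n$ grows. Since $|m_i|\le N_i=2n^i+\delta_i$, we get $\pi(i)\le i$ for all $i$. So $\pi$ is the identity.

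Step 3: no crossing outside the twist regions is smoothed.

Put $G'=\Gamma(K'_n,\Delta')$, and apply Lemma \ref{disks} to the disks $h_n(\Delta'_i)$. It follows that the same pairs of numbered vertices are adjacent in $G'$ and in $G$. The edges without crossings are unchanged, and each vertex is an end of at most one other edge. So the twelve ends of each grid are paired in $G'$ as they are in $G$. Three arcs go across the grid in one direction and three in the other. This needs nine crossings, so none was smoothed.

Thus $G'$ has a diagram obtained from that of $G$ by crossing changes alone. By Lemma \ref{disks}, these changes multiply the linking numbers of all pairs of disjoint cycles by the degree $\varepsilon$ of $h_n$. The self-crossings of $E$ are locked, so either all of them or none of them are changed. Hence in $G'$ the cycle $E$ is the knot $J$ or its mirror image. But by Lemma \ref{disks} this cycle is unknotted. This is a contradiction.
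\end{proof}
\end{theorem}

Every knot majorizes the unknot. So Theorem \ref{main} gives:

\begin{corollary}
Neither Taniyama's order nor the smoothing order is preserved by taking the connected sum with a fixed knot.
\end{corollary}

The knot $K\# J$ is a satellite with companion $K$, and its exterior admits a map of degree one to the exterior of $K$. If $J$ is a ribbon knot, then $K\# J$ is also ribbon concordant to $K$. Taking for $J$ the square knot, we get:

\begin{corollary}
There are knots $K_1$ and $K_2$ such that $K_1$ is a satellite of $K_2$, its exterior maps to that of $K_2$ with degree one, and it is ribbon concordant to $K_2$, but $K_1$ does not majorize $K_2$ in either order.
\end{corollary}

\section{Minimal diagrams}\label{limits}
We do not claim that the diagrams $D_n$ have the minimal number of crossings, so they are not counterexamples to the inequality $c(K\# J)\ge c(K)$. They show that it cannot be proved by changing and smoothing crossings in an arbitrary diagram of $K\# J$. Such a proof has to use the minimality of the diagram, or else redraw a part of it.

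We do not know whether Theorem \ref{main} holds with a minimal diagram of $K\# J$. Also, the proof of Theorem \ref{precise} passes to subsequences, and it gives no explicit value of $n$.

\begin{thebibliography}{MMS}

\bibitem[Ad]{Ad} C. Adams, {\it Augmented alternating link complements are hyperbolic}, in: Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser. 112, Cambridge Univ. Press, 1986, 115--130.

\bibitem[AS]{AS} A. Alba and G. Salazar, {\it Deciding if a shadow resolves into a given link: linear-time algorithms}, arXiv:2608.19484.

\bibitem[EIT]{EIT} T. Endo, T. Itoh and K. Taniyama, {\it A graph-theoretic approach to a partial order of knots and links}, Topology Appl. 157 (2010), 1002--1010.

\bibitem[Ka]{Ka} A. Kawauchi, {\it The crossing numbers of knots and links via 4D topology}, arXiv:2608.13789.

\bibitem[Ki]{Ki} R. Kirby (ed.), {\it Problems in low-dimensional topology}, in: Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.

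\bibitem[La]{La} M. Lackenby, {\it The crossing number of composite knots}, J. Topol. 2 (2009), 747--768.

\bibitem[MMS]{MMS} C. Medina, B. Mohar and G. Salazar, {\it Well-quasi-order of plane minors and an application to link diagrams}, arXiv:1905.01830.

\bibitem[T1]{T1} K. Taniyama, {\it A partial order of knots}, Tokyo J. Math. 12 (1989), 205--229.

\bibitem[T2]{T2} K. Taniyama, {\it Knotted projections of planar graphs}, Proc. Amer. Math. Soc. 123 (1995), 3575--3579.

\bibitem[Th1]{Th1} W. P. Thurston, {\it The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem[Th2]{Th2} W. P. Thurston, {\it Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\end{thebibliography}

\end{document}
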